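\documentclass[12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fdmod}{mod}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}

\theoremstyle{plain}
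\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{quest}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\title[Strong Generation for Almost Commutative Algebras]{Strong Generation and Smoothness for Almost Commutative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bounded derived category of finitely generated modules over an almost commutative algebra in characteristic zero is smooth, and hence has a strong generator. This covers every quotient of the enveloping algebra of a finite-dimensional Lie algebra and answers a question of Elagin, Lunts and Schn\"urer for these algebras. The same holds for Harish-Chandra algebras of reductive groups, such as the enveloping algebra of $\mathfrak{gl}(m|n)$. These algebras can be simple and have infinite global dimension, so generators cannot be found by stratifying the prime spectrum. We build them from families of highest weight modules instead. As an application, we show that such an algebra has finite global dimension if and only if it is homologically smooth.
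\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over a Noetherian ring of finite global dimension, every finitely generated module can be built from the ring in a bounded number of steps. In commutative algebraic geometry a version of this survives in the presence of singularities, provided the ring is replaced by a larger module. Rouquier \cite{Rou08} showed that the bounded derived category of a separated scheme of finite type over a perfect field has a strong generator, and Lunts \cite{Lun10} showed that it is even smooth as a DG-category. Strong generation has since been extended to separated quasi-excellent Noetherian schemes of finite dimension \cite{Nee21}, \cite{Aok21}.

Much less is known for noncommutative rings. In the introduction to \cite{ELS20}, Elagin, Lunts and Schn\"urer ask whether $\Db(\fdmod A)$ is smooth when $A$ is a Noetherian algebra over a field. Some finiteness hypothesis is needed, because a commutative Noetherian ring whose regular locus is not open has no generator at all \cite{IT19}. They give a positive answer for algebras over a perfect field which are finite over a finitely generated centre. The generation theorems of \cite{IT16} and \cite{DLM24} also concern algebras which are finite over a commutative base, while those of \cite{BV03} for noncommutative projective schemes assume finite homological dimension. We know of no general result which allows infinite global dimension together with a small centre.

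In this article we answer the question for almost commutative algebras (Definition \ref{acdefn}). These include all quotients of enveloping algebras of finite-dimensional Lie algebras, and more generally all quotients of enveloping algebras of Lie algebroids on affine schemes of finite type. We also answer it for Harish-Chandra algebras of reductive groups (Definition \ref{hcdefn}), which include the enveloping algebra of the Lie superalgebra $\mathfrak{gl}(m|n)$. Throughout, $k$ is a field of characteristic zero.

\begin{theorem}[Theorem \ref{smooththm}] \label{introsmooth}
Let $A$ be an almost commutative algebra or a Harish-Chandra algebra. Then $\Db(\fdmod A)$ is smooth over $k$. In particular, it has a strong generator.
\end{theorem}

In positive characteristic the enveloping algebra of a finite-dimensional Lie algebra is finite over its centre, so \cite{ELS20} applies to its quotients. Hence $\Db(\fdmod U(\fg)/I)$ is smooth for every finite-dimensional Lie algebra $\fg$ over a perfect field and every ideal $I$.

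Theorem \ref{introsmooth} follows from a K\"unneth property in which the second factor is arbitrary.

\begin{theorem}[Theorem \ref{kunneth}] \label{introkunneth}
Let $A$ be as in Theorem \ref{introsmooth}. There is a finitely generated $A$-module $E$ such that for every left Noetherian $k$-algebra $\Lambda$,
\[
\Db(\fdmod A \otimes \Lambda) = \thick(E \otimes N \mid N \in \fdmod \Lambda).
\]
\end{theorem}

When $A$ is finite over a finitely generated centre, one can take $E$ to be a finite sum of prime quotients of $A$. This already fails for $\mathfrak{sl}_2$. Stafford \cite{Sta82} showed that the quotient of $U(\mathfrak{sl}_2)$ at the singular central character is a simple ring of infinite global dimension. Its only prime quotient is the ring itself, which does not generate.

The main step in the proof is the case of a reductive group. We use the flag variety to reduce from arbitrary modules to a version of category $\cO$. Highest weights then provide a commutative parameter space, even if $A$ is simple. We stratify this space and take a family of highest weight modules on each stratum. A member of such a family may be reducible for infinitely many parameters, so no finite stratification can be expected to produce the simple modules. However, we can arrange that any new composition factor has a much lower highest weight. A pigeonhole argument in the Weyl group then shows that such drops cannot be repeated indefinitely (Lemma \ref{nochain}). General almost commutative algebras are reduced to this case by splitting off derivations.

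As an application we obtain the following.

\begin{theorem}[Theorem \ref{gldimthm}]
Let $A$ be as in Theorem \ref{introsmooth}. Then $A$ has finite global dimension if and only if it is homologically smooth.
\end{theorem}

In particular, finiteness of global dimension for a quotient of an enveloping algebra over $\mathbb{Q}$ is preserved by reduction modulo almost all primes (Corollary \ref{modp}).

In Section \ref{univsec} we introduce universal generators and prove their formal properties. In Sections \ref{flagsec} and \ref{catOsec} we construct them for Harish-Chandra algebras, and in Section \ref{acsec} for almost commutative algebras. Section \ref{smoothsec} deduces smoothness and Section \ref{gldimsec} contains the applications to global dimension.

\section{Universal Generators} \label{univsec}

In this section we set up a notion of generation which applies to modules that are not finitely generated. Algebras are $k$-algebras, unadorned tensor products are over $k$ and modules are left modules. The letter $\Lambda$ always denotes a left Noetherian algebra.

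If $\Gamma$ is a left Noetherian ring, we let $\Db(\Gamma)$ denote the bounded derived category of all $\Gamma$-modules. We identify $\Db(\fdmod \Gamma)$ with the subcategory of complexes with finitely generated cohomology. We write $\thick(\mathcal{S})$ for the smallest thick subcategory containing $\mathcal{S}$. An object is a classical generator of a triangulated category if it lies in no proper thick subcategory. It is a strong generator if every object can be built from it using shifts, finite sums, summands and a uniformly bounded number of cones.

\begin{defn}
A thick subcategory of $\Db(\Gamma)$ is closed if it has the following property. Whenever $(X_j)$ is a filtered system of complexes which lie in the subcategory and vanish outside a fixed finite range of degrees, $\colim X_j$ lies in the subcategory.
\end{defn}

The next lemma is a bounded version of a standard compactness argument, see \cite{Nee92} and \cite{BV03}.

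\begin{lemma} \label{compactness}
Let $\mathcal{S}$ be a class of finitely generated $\Gamma$-modules. If $X \in \Db(\fdmod \Gamma)$ lies in the smallest closed subcategory containing $\mathcal{S}$, then $X \in \thick(\mathcal{S})$.
\end{lemma}

\begin{proof}
Let $\mathcal{Y}$ consist of those $X \in \Db(\Gamma)$ such that every morphism $M \to X$ with $M \in \Db(\fdmod \Gamma)$ factors through an object of $\thick(\mathcal{S})$. It is enough to show that $\mathcal{Y}$ is closed, since we may then factor the identity of $X$.

Clearly $\mathcal{Y}$ contains $\mathcal{S}$ and is stable under shifts and summands. We can represent $M$ by a bounded above complex of finitely generated free modules. So $\Hom(M,-)$ commutes with uniformly bounded filtered colimits, and $\mathcal{Y}$ is stable under these.

Suppose $X \to Y \to Z$ is a triangle with $X,Z \in \mathcal{Y}$, and consider a map $M \to Y$. The composite $M \to Z$ factors through some $T_1 \in \thick(\mathcal{S})$. Let $M'$ be the cocone of $M \to T_1$. Then $M' \to Y$ lifts to $X$ and so factors through some $T_2 \in \thick(\mathcal{S})$. Let $M''$ be the cocone of $M' \to T_2$. The composite $M'' \to M \to Y$ vanishes, so $M \to Y$ factors through the cone of $M'' \to M$. By the octahedral axiom this cone is an extension of $T_1$ by $T_2$.
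\end{proof}

We say that an algebra $A$ is universally Noetherian if $A \otimes \Lambda$ is left Noetherian for every $\Lambda$. This property passes to quotients, finite extensions, differential polynomial rings and Ore localisations.

\begin{remark} \label{differential}
Following \cite{YZ05}, an algebra is differential of finite type if it has an exhaustive non-negative filtration whose associated graded algebra is finite over a finitely generated central subalgebra. Such an algebra and its opposite are universally Noetherian. Indeed, the associated graded algebra of $A \otimes \Lambda$ is finite over a polynomial ring over $\Lambda$.
\end{remark}

\begin{defn} \label{univdefn}
Let $A$ be universally Noetherian and $E$ a finitely generated $A$-module.
\begin{enumerate}
\item Let $\langle E \rangle_\Lambda \subseteq \Db(A \otimes \Lambda)$ be the smallest closed subcategory containing $E \otimes N$ for every $\Lambda$-module $N$.
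\item We call $E$ a universal generator if $\langle E \rangle_\Lambda$ contains every $A \otimes \Lambda$-module, for every $\Lambda$.
\end{enumerate}
\end{defn}

Using only finitely generated $N$ in (1) gives the same subcategory. Note also that if $X \in \thick(E)$, then $X \otimes N \in \langle E \rangle_\Lambda$.

\begin{lemma} \label{transfer}
Let $A, A'$ be universally Noetherian, $E'$ a universal generator for $A'$ and $Q$ an $A$-$A'$-bimodule which is flat over $A'$. Suppose $Q \otimes_{A'} E'$ is a filtered colimit of copies of a finitely generated $A$-module $E$. Then $Q \otimes_{A'} X \in \langle E \rangle_\Lambda$ for every $A' \otimes \Lambda$-module $X$.
\end{lemma}

\begin{proof}
The complexes $X$ with $Q \otimes_{A'} X \in \langle E \rangle_\Lambda$ form a closed subcategory which contains every $E' \otimes N$.
\end{proof}

In particular, if $E$ is a universal generator for $A/I$, then $\langle E \rangle_\Lambda$ contains every $A \otimes \Lambda$-module killed by $I$. Taking extensions and unions, it contains every module in which each element is killed by a power of $I$.

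\begin{lemma} \label{devissage}
A universally Noetherian algebra $A$ has a universal generator in each of the following cases.
\begin{enumerate}
\item There are ideals $I,J$ with $IJ = 0$ such that $A/I$ and $A/J$ have universal generators.
\item There is a central $f \in A$ such that $A/fA$ and $A_f$ have universal generators.
\item There is a central subalgebra $R$ and a commutative $R$-algebra $R'$, free of finite positive rank, such that $R' \otimes_R A$ has a universal generator.
\item $A = A'[\partial;\delta]$ is a differential polynomial ring and $A'$ has a universal generator $E'$. In this case $A \otimes_{A'} E'$ is a universal generator.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be an $A \otimes \Lambda$-module. In each case we build $X$ from modules to which Lemma \ref{transfer} applies, and take the direct sum of the resulting generators.

For (1), use $JX$ and $X/JX$. For (2), the kernel and cokernel of $X \to X_f$ are $f$-power torsion. A finitely generated $A_f$-module has the form $E_f$ for a finitely generated $A$-module $E$, and so is a filtered colimit of copies of $E$. For (3), $X$ is a summand of $R' \otimes_R X$ as an $A \otimes \Lambda$-module. For (4), $A$ is free as a right $A'$-module and there is an exact sequence
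\[
0 \to A \otimes_{A'} X \to A \otimes_{A'} X \to X \to 0
\]
whose first map is $a \otimes x \mapsto a\partial \otimes x - a \otimes \partial x$ (see \cite[Section 7.5]{MR01}).
\end{proof}

\begin{remark} \label{bimodres}
Suppose an algebra $C$ has a projective bimodule resolution of length $n$. This resolution splits as a complex of right modules, so it stays exact when tensored with a $C \otimes \Lambda$-module $H$. Hence $H$ has a resolution of length $n$ by summands of modules of the form $C \otimes N$, with $N$ a $\Lambda$-module.
\end{remark}

\section{Harish-Chandra Algebras and the Flag Variety} \label{flagsec}

In this section we reduce the construction of universal generators for Harish-Chandra algebras to a problem about highest weight modules. Let $G$ be a split connected reductive group over $k$, with Borel subgroup $B$, split maximal torus $T \subseteq B$ and Weyl group $W$. We write $\fg = \fn^- \oplus \fh \oplus \fn$ for the triangular decomposition, so that $\fb = \fh \oplus \fn$. All representations of algebraic groups are rational.

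\begin{defn} \label{hcdefn}
A Harish-Chandra algebra is an algebra $A$ with an action of such a group $G$ by automorphisms and a $G$-equivariant homomorphism $\iota \colon U(\fg) \to A$ such that
\begin{enumerate}
\item the derivative of the action is $\xi \mapsto [\iota(\xi),-]$,
\item $A$ is finitely generated as a left $U(\fg)$-module.
\end{enumerate}
\end{defn}

\begin{ex} \label{hcex}
The algebra $U(\fg)$ is a Harish-Chandra algebra. Every ideal of a Harish-Chandra algebra is $G$-stable, so the class is closed under quotients. If $\fg \oplus \fg_1$ is a finite-dimensional Lie superalgebra and the $\fg$-action on $\fg_1$ integrates to $G$, then $U(\fg \oplus \fg_1)$ is a Harish-Chandra algebra. This applies to $U(\mathfrak{gl}(m|n))$. For $m,n \geq 1$ this algebra is free over a subalgebra $k[x]/(x^2)$, so its trivial module has infinite projective dimension.
\end{ex}

For this section and the next, we fix a Harish-Chandra algebra $A$ and a finite-dimensional $G$-stable subspace $V \subseteq A$ with $1 \in V$ and $A = \iota(U(\fg))V$. We view $A$-modules as $U(\fg)$-modules through $\iota$.

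\begin{remark} \label{hcdifferential}
The algebra $A$ is differential of finite type. Let $U_n \subseteq A$ be the image of the $n$-th PBW filtered piece, so that $U_nV = VU_n$. Choose $c \geq 1$ with $V V \subseteq U_c V$. Then $F_n = U_n + U_{n-c}V$ is an algebra filtration and $[\iota(\fg),F_n] \subseteq F_n$. So the image of $\Sym(\fg)$ in the associated graded algebra is central, and the images of $1$ and $V$ generate over it.
\end{remark}

\begin{defn}
Let $H$ be $G$ or $B$. An $H$-equivariant module is an $A \otimes \Lambda$-module $X$ with a $\Lambda$-linear representation of $H$ such that $h(ax) = h(a)h(x)$. For $\xi$ in the Lie algebra of $H$, we write $\xi_X$ for the derivative of this representation and set
\[
r(\xi) = \xi_X - \iota(\xi).
\]
Let $\cO_\Lambda$ denote the category of $B$-equivariant modules with $r(\fn) = 0$.
\end{defn}

Both $\xi_X$ and $\iota(\xi)$ have commutator $[\iota(\xi),a]$ with $a \in A$, so $r(\xi)$ is $A \otimes \Lambda$-linear. We also have $h r(\xi) h^{-1} = r(\Ad_h \xi)$. Together these give $[r(\eta),r(\xi)] = [\eta_X, r(\xi)] = r([\eta,\xi])$, so $r$ is a Lie algebra action. For a character $\chi$ of $B$ we write $X(\chi) = X \otimes k_\chi$.

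\begin{notation}
For a representation $X$ of $B$, let $\cL(X)$ be the associated quasicoherent sheaf on $G/B$. The functor $\cL$ is exact and commutes with tensor products and filtered colimits. If $X$ is a representation of $G$, then $\cL(X) \simeq \cO_{G/B} \otimes X$, naturally and compatibly with tensor products (see \cite[Chapter I.5]{Jan03}). In particular $\cL(A) \simeq \cO_{G/B} \otimes A$. So if $X$ is a $B$-equivariant module, then $A \otimes \Lambda$ acts on $\cL(X)$.

Fix a finite affine open cover of $G/B$ and let $F(X)$ be the alternating \v{C}ech complex of $\cL(X)$. It is a complex of $A \otimes \Lambda$-modules in a fixed finite range of degrees. Each of its terms is exact in $X$ and commutes with filtered colimits. We extend $F$ to bounded complexes by totalisation.
\end{notation}

\begin{lemma} \label{twists}
Let $\Lambda = k$ and let $X$ be a $B$-equivariant module which is finitely generated over $A$. There is a finitely generated $A$-module $E$ such that $F(X(\chi)) \in \thick(E)$ for every character $\chi$.
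\end{lemma}

\begin{proof}
We first show that $F(X)$ has finitely generated cohomology for every such $X$. Choose a finite-dimensional $B$-stable subspace $Y$ generating $X$. This gives an exact sequence of finitely generated $B$-equivariant modules
\[
0 \to X' \to Y \otimes A \to X \to 0.
\]
The module $H^iF(Y \otimes A) \simeq H^i(G/B,\cL(Y)) \otimes A$ is finitely generated. So $H^iF(X)$ is finitely generated if $H^{i+1}F(X')$ is, and we conclude by descending induction on $i$.

Now let $\mathcal{K}$ be a bounded complex of vector bundles on $G/B$. Taking the \v{C}ech complex of $\mathcal{K} \otimes \cL(X)$ defines an exact functor from the perfect complexes on $G/B$ to $\Db(A)$, which sends $\cL(k_\chi)$ to $F(X(\chi))$. Choose $\chi_0$ such that $\cL(k_{\chi_0})$ is very ample. By \cite[Theorem 4]{Orl09}, the sum of the line bundles $\cL(k_{i\chi_0})$ for $0 \leq i \leq \dim G/B$ is a classical generator of the perfect complexes. So we can take $E$ to be the sum of the cohomology modules of the corresponding complexes $F(X(i\chi_0))$.
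\end{proof}

The first half of the next proof is an elementary form of the passage between Harish-Chandra bimodules and category $\cO$ given by \cite{BG80} and by localisation \cite{BB81}.

\begin{prop} \label{reducetoO}
Let $E$ be a finitely generated $A$-module such that $F(X) \in \langle E \rangle_\Lambda$ for every $X \in \cO_\Lambda$. Then $\langle E \rangle_\Lambda$ contains every $A \otimes \Lambda$-module.
\end{prop}

\begin{proof}
First let $M$ be a $G$-equivariant module. Let $K_\bullet = \bigwedge^\bullet \fn \otimes M$ be the Chevalley--Eilenberg complex for the action $r$ of $\fn$. It is a bounded complex of $B$-equivariant modules. For $\xi \in \fn$, the operator $r(\xi)$ on $K_\bullet$ is $\ad \xi \otimes 1 + 1 \otimes r(\xi)$, which is null homotopic by Cartan's formula. So the homology modules of $K_\bullet$ lie in $\cO_\Lambda$. Truncating, we see that $F(K_\bullet) \in \langle E \rangle_\Lambda$.

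We now compute $F(K_\bullet)$. The sheaf $\cL(\fn) \subseteq \cO_{G/B} \otimes \fg$ is a bundle of Lie subalgebras, and it is isomorphic to $\Omega^1_{G/B}$ since $\fn \simeq (\fg/\fb)^\ast$. The map $r \colon \fg \otimes M \to M$ is $G$-equivariant. So $\cL(K_\bullet) \simeq \bigwedge^\bullet \cL(\fn) \otimes M$ is the Chevalley--Eilenberg complex of this bundle with coefficients in the $\fg$-module $(M,r)$, and $A \otimes \Lambda$ acts only on the factor $M$.

This complex makes sense for any $\fg$-module. Let $D$ be its total \v{C}ech complex for the regular module $U(\fg)$. Then $D$ is a bounded complex of free right $U(\fg)$-modules and
\[
F(K_\bullet) \simeq D \otimes_{U(\fg)} M,
\]
where $U(\fg)$ acts on $M$ by $r$. Filter $D$ by exterior degree. The $j$-th subquotient has cohomology $H^i(G/B,\Omega^j) \otimes U(\fg)$ in degree $i-j$. Since $H^i(G/B,\Omega^j) = 0$ for $i \neq j$ \cite{Bot57}, the cohomology of $D$ is concentrated in degree zero, where it is free of some finite rank $n \geq 1$. Hence $D$ is homotopy equivalent to $U(\fg)^n$. Therefore $F(K_\bullet) \simeq M^n$ and $M \in \langle E \rangle_\Lambda$.

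Now let $M$ be any $A \otimes \Lambda$-module. View $\widetilde{M} = k[G] \otimes M$ as a space of functions $G \to M$, with $\Lambda$ acting on $M$, and set
\[
(a\phi)(x) = x^{-1}(a)\phi(x), \qquad (g\phi)(x) = \phi(g^{-1}x)
\]
for $a \in A$ and $g,x \in G$. Then $\widetilde{M}$ is a $G$-equivariant module, so it lies in $\langle E \rangle_\Lambda$. The ring $k[G]$ acts on $\widetilde{M}$ by $A \otimes \Lambda$-linear maps and makes it a free $k[G]$-module, whose fibre at the identity is $M$. Since $G$ is smooth, the residue field at the identity has a finite resolution by finitely generated projective $k[G]$-modules. Tensoring it with $\widetilde{M}$ gives a finite resolution of $M$ by summands of finite sums of copies of $\widetilde{M}$.
\end{proof}

\section{Generating Category \texorpdfstring{$\cO$}{O}} \label{catOsec}

In this section we construct a module satisfying the hypothesis of Proposition \ref{reducetoO} for every $\Lambda$. This proves the following.

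\begin{theorem} \label{hcthm}
Every Harish-Chandra algebra has a universal generator.
\end{theorem}

\begin{notation} \label{tnotation}
Fix an injective homomorphism $\hgt$ from the character lattice of $T$ to $\mathbb{R}$ which is positive on the weights of $\fn$. We totally order weights by $\hgt$. Set
\[
t = 2 \lvert W \rvert \max \{ \lvert \hgt \varepsilon \rvert \mid \varepsilon \text{ a weight of } V\}.
\]
\end{notation}

Any $X \in \cO_\Lambda$ is graded by the weights of $T$, and $A_\mu X_\nu \subseteq X_{\mu + \nu}$. The unipotent radical of $B$ acts by exponentiating $\iota(\fn)$. So subobjects and morphisms in $\cO_\Lambda$ are just graded $A \otimes \Lambda$-submodules and graded $A \otimes \Lambda$-linear maps. The ring $S = \Sym(\fh)$ acts naturally on every object of $\cO_\Lambda$ through $r$, and
\begin{equation} \label{weighteq}
\iota(\xi) = \mu(\xi) - r(\xi) \quad \text{on } X_\mu, \text{ for } \xi \in \fh.
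\end{equation}

\begin{remark} \label{boundedweights}
Suppose $X \in \cO_\Lambda$ is generated over $U(\fg)$ by a $B$-stable subspace $Y$. Then $SY$ is stable under $\iota(\fb)$, so $X = U(\fn^-)SY$. If $Y$ has finitely many weights, it follows that $X$ has only finitely many weights above any given height. If $\Lambda = k$ and $X$ is finitely generated over $A$, we can take $Y$ to be finite-dimensional. Then $X$ is finitely generated over $U(\fn^-) \otimes S$ and each $X_\mu$ is finitely generated over $S$.
\end{remark}

We begin with the families of highest weight modules. Let $A_{>0}$ be the sum of the positive weight spaces of $A$. It is $B$-stable and contains $\iota(\fn)$. On $A$ we have $r(\xi)a = -a\iota(\xi)$, so
\[
P = A/AA_{>0}
\]
lies in $\cO_k$. All of its weights are at most $0$. Its zero weight space $C = P_0$ is a quotient algebra of $A_0$, and right multiplication makes $P$ an $A$-$C$-bimodule. The image of $\iota(\fh)$ generates a central subalgebra $R \subseteq C$, and $S$ acts on $P$ through $R$. By Remark \ref{boundedweights}, $C$ is finite over $R$. If all weights of $X \in \cO_\Lambda$ are at most $\chi$, then $X_\chi$ is a $C \otimes \Lambda$-module.

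For a prime ideal $\fq \subseteq C$, let
\[
L_\fq = P \Big/ \bigoplus_\mu \{ x \in P_{-\mu} \mid A_\mu x \subseteq \fq \}.
\]
The denominator is a graded sub-bimodule which contains $P\fq$ and has zero weight space $\fq$. So $L_\fq \in \cO_k$ is an $A$-$C/\fq$-bimodule whose zero weight space is $C/\fq$. This is the usual construction of a simple highest weight module, carried out in a family.

\begin{lemma} \label{generic}
Let $\fq \subseteq C$ be prime. There is an $f \in R \setminus \fq$ such that $C' = (C/\fq)_f$ and $L' = L_\fq \otimes_C C'$ have the following properties.
\begin{enumerate}
\item $C'$ has finite projective dimension as a bimodule over itself.
\item $L'$ is a projective right $C'$-module.
\item Let $H$ be a $C'$-module and $\mu$ a weight with $\hgt \mu \leq t$. Then $A_\mu x \neq 0$ for every non-zero $x \in (L' \otimes_{C'} H)_{-\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
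Write $\overline{C} = C/\fq$ and $L = L_\fq$, and let $\overline{R}$ be the image of $R$ in $\overline{C}$. As $\overline{C}$ is prime, $\overline{R}$ is a domain and $\overline{C}$ is torsion-free over it. The finite-dimensional algebra $\overline{C} \otimes_{\overline{R}} \Frac(\overline{R})$ is simple, and so is separable over $\Frac(\overline{R})$ since the characteristic is zero. Choose $f$ such that $\overline{R}_f$ is smooth over $k$, $C'$ is free over $\overline{R}_f$ and a separability idempotent is defined over $\overline{R}_f$. Then $C'$ is a bimodule summand of $C' \otimes_{\overline{R}_f} C'$. Tensoring a finite projective bimodule resolution of $\overline{R}_f$ with $C'$ on both sides now gives (1). Separability also shows that a right $C'$-module is projective whenever it is projective over $\overline{R}_f$.

By Remark \ref{boundedweights}, $L$ is finitely generated over $U(\fn^-) \otimes \overline{R}$. Apply Grothendieck's generic freeness to the associated graded module of a good filtration. After replacing $f$ by a multiple, each graded piece becomes projective over $\overline{R}_f$. So $L'$ is projective over $\overline{R}_f$ and (2) follows.

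There are only finitely many $\mu$ with $\hgt \mu \leq t$ and $L_{-\mu} \neq 0$. For each of them, the right $\overline{C}$-linear maps $L_{-\mu} \to L_0 = \overline{C}$ given by the elements of $A_\mu$ are jointly injective. The source is finitely generated over $\overline{R}$ and the target is torsion-free. So by considering ranks, we find $a_1,\dots,a_n \in A_\mu$ such that
\[
L_{-\mu} \to \overline{C}^n, \qquad x \mapsto (a_1x,\dots,a_nx)
\]
is injective. Replace $f$ by a multiple so that the cokernels of these finitely many maps become free over $\overline{R}_f$. They are then projective over $C'$, so $L'_{-\mu} \to (C')^n$ splits. Therefore $L'_{-\mu} \otimes_{C'} H \to H^n$ is injective, which gives (3).
\end{proof}

\begin{notation} \label{strata}
There are finitely many pairs $(\fq_\alpha,f_\alpha)$ as in Lemma \ref{generic} such that every prime $\fq \subseteq C$ satisfies $\fq_\alpha \subseteq \fq$ and $f_\alpha \notin \fq$ for some $\alpha$. Otherwise, take an ideal $I$ which is maximal such that the primes containing it cannot be covered in this way. Then $I$ is prime. If $f$ is given by Lemma \ref{generic} for $I$, then the primes containing $I + fC$ can be covered, which is a contradiction.

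Write $C_\alpha$ and $L_\alpha$ for the corresponding algebras $C'$ and bimodules $L'$. By Lemma \ref{twists}, there is a finitely generated $A$-module $E$ with $F(L_{\fq_\alpha}(\chi)) \in \thick(E)$ for all $\alpha$ and $\chi$. Note that $E$ does not depend on $\Lambda$. We now fix $\Lambda$ and set
\[
\cX = \{ X \in \cO_\Lambda \mid F(X) \in \langle E \rangle_\Lambda \}.
\]
The class $\cX$ is stable under summands and filtered colimits. If it contains two terms of a short exact sequence, then it contains the third. We will show that $\cX = \cO_\Lambda$.
\end{notation}

\begin{lemma} \label{standardinX}
We have $(L_\alpha \otimes_{C_\alpha} H)(\chi) \in \cX$ for every $C_\alpha \otimes \Lambda$-module $H$ and every $\chi$.
\end{lemma}

\begin{proof}
By Lemma \ref{generic} (1), (2) and Remark \ref{bimodres}, we may assume that $H = C_\alpha \otimes N$. Then $L_\alpha \otimes_{C_\alpha} H$ is a filtered colimit of copies of $L_{\fq_\alpha} \otimes N$. Finally,
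\[
F((L_{\fq_\alpha} \otimes N)(\chi)) \simeq F(L_{\fq_\alpha}(\chi)) \otimes N \in \langle E \rangle_\Lambda. \qedhere
\]
\end{proof}

Next we work over one point of the spectrum of $S$. Fix a prime of $S$ with residue field $\kappa$. We call an object of $\cO_\Lambda$ $\kappa$-linear if $S$ acts on it through $\kappa$. Let $\lambda \colon \fh \to \kappa$ be the negative of the natural map. By (\ref{weighteq}), $\iota(\fh)$ acts on the $\mu$-weight space of a $\kappa$-linear object by $\lambda + \mu$. Here we view the character lattice as a subgroup of $\Hom_k(\fh,\kappa)$. Let $\rho$ be half the sum of the weights of $\fn$.

\begin{defn} Let $X \in \cO_\Lambda$ be $\kappa$-linear.
\begin{enumerate}
\item Let $\Prim(X)$ be the set of weights $\chi$ such that some $\kappa$-linear subquotient of $X$ has a non-zero vector of weight $\chi$ killed by $\iota(\fn)$.
\item We call $X$ elementary of weight $\chi$ if the following hold. All of its weights are at most $\chi$ and $X = AX_\chi$. The action of $C$ on $X_\chi$ factors through some $C_\alpha$. For every $\mu$ and every non-zero $x \in X_{\chi - \mu}$, we have $A_\mu x \neq 0$.
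\end{enumerate}
\end{defn}

\begin{lemma} \label{linkage}
Let $X \in \cO_\Lambda$ be $\kappa$-linear.
\begin{enumerate}
\item Suppose $X$ is generated over $U(\fg)$ by a $B$-stable $\kappa$-subspace $Y$ with finitely many weights. If $\chi \in \Prim(X)$, then
\[
\lambda + \chi + \rho = w(\lambda + \mu + \rho)
\]
for some $w \in W$ and some weight $\mu$ of $Y$. In particular $\Prim(X)$ is finite.
\item In general, $X$ is a filtered union of $\kappa$-linear subobjects as in (1). Every weight of $X$ is less than or equal to some element of $\Prim(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspaces $U(\fg)Y_{\geq \mu}$ form a finite filtration of $X$ by $U(\kappa \otimes \fg)$-submodules. The $\mu$-th subquotient is generated by vectors which are killed by $\iota(\fn)$ and on which $\iota(\fh)$ acts by $\lambda + \mu$. So the centre of $U(\kappa \otimes \fg)$ acts on it by the central character of highest weight $\lambda + \mu$. The product of the kernels of these characters kills $X$. If $\chi \in \Prim(X)$, the central character of highest weight $\lambda + \chi$ must therefore be one of them. By Harish-Chandra's theorem \cite[Section 7.4]{Dix96}, this is the statement of (1).

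For (2), let $Y_0 \subseteq X$ be a finite-dimensional $B$-stable $k$-subspace. The $\kappa$-linear subobject generated by $Y_0$ is generated over $U(\fg)$ by $\kappa \Lambda V Y_0$, which is $B$-stable and has finitely many weights. If this subobject is non-zero, it has a largest weight by Remark \ref{boundedweights}. That weight lies in $\Prim(X)$.
\end{proof}

\begin{lemma} \label{filtration}
Suppose $X$ is $\kappa$-linear and $\Prim(X)$ is finite. Then $X$ has a finite filtration by $\kappa$-linear subobjects whose subquotients are elementary of weights in $\Prim(X)$.
\end{lemma}

\begin{proof}
We induct on the size of $\Prim(X)$. If it is empty, then $X = 0$ by Lemma \ref{linkage} (2). Otherwise its largest element $\chi$ is the largest weight of $X$.

The ring $R$ acts on $X_\chi$ through the homomorphism $R \to \kappa$ given by $\lambda + \chi$. So $X_\chi$ is a module over the finite-dimensional $\kappa$-algebra $C \otimes_R \kappa$, and this action commutes with $\Lambda$. Some product of maximal ideals of this algebra is zero. Hence there is a filtration $0 = H_0 \subseteq \dots \subseteq H_n = X_\chi$ by $(C \otimes_R \kappa) \otimes \Lambda$-submodules such that each $H_i/H_{i-1}$ is killed by a maximal ideal. The corresponding simple quotient is generated by $C$ and central elements, so the preimage $\fq \subseteq C$ of the maximal ideal is prime. Choose $\alpha$ with $\fq_\alpha \subseteq \fq$ and $f_\alpha \notin \fq$. Then $f_\alpha$ acts by a non-zero element of $\kappa$, and so $H_i/H_{i-1}$ is a $C_\alpha$-module.

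Filter $X$ by the subobjects $AH_i$. The quotient $X' = AH_i/AH_{i-1}$ is generated by $X'_\chi = H_i/H_{i-1}$. Consider its $\kappa$-linear subobject
\[
X'' = \bigoplus_\mu \{ x \in X'_{\chi - \mu} \mid A_\mu x = 0 \}.
\]
Then $X''_\chi = 0$ and $X'/X''$ is elementary of weight $\chi$. The objects $X''$ and $X/AX_\chi$ are $\kappa$-linear subquotients of $X$ in which $\chi$ is not a weight, so the induction hypothesis applies to them.
\end{proof}

Write $\chi \rightsquigarrow \chi'$ if $\hgt(\chi - \chi') > t$ and
\[
\lambda + \chi' + \rho = w(\lambda + \chi + \varepsilon + \rho)
\]
for some $w \in W$ and some weight $\varepsilon$ of $V$. The following lemma is the reason for the choice of $t$ in Notation \ref{tnotation}.

\begin{lemma} \label{nochain}
There is no chain $\chi_0 \rightsquigarrow \chi_1 \rightsquigarrow \dots \rightsquigarrow \chi_{\lvert W \rvert}$.
\end{lemma}

\begin{proof}
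The set of weights of $V$ is $W$-stable. So given such a chain, induction on $j$ shows that
\[
\lambda + \chi_j + \rho = w_j(\lambda + \chi_0 + \rho) + \varepsilon_j
\]
where $w_j \in W$ and $\varepsilon_j$ is a sum of $j$ weights of $V$. There are $i < j$ with $w_i = w_j$. Then $\chi_i - \chi_j = \varepsilon_i - \varepsilon_j$ has height at most $t$. But each step of the chain lowers the height by more than $t$.
\end{proof}

\begin{prop} \label{linearinX}
Every $\kappa$-linear object of $\cO_\Lambda$ lies in $\cX$.
\end{prop}

\begin{proof}
By Lemmas \ref{linkage} and \ref{filtration}, it is enough to consider an elementary object $X$ of some weight $\chi$. By Lemma \ref{nochain}, we can induct on the length of the longest chain starting at $\chi$.

Let $H = X_\chi$, which is a module over $C_\alpha \otimes \Lambda$ for some $\alpha$. Multiplication gives a surjection $(P \otimes_C H)(\chi) \to X$. Suppose $x \in P_{-\mu}$ satisfies $A_\mu x \subseteq \fq_\alpha$. Then $A_\mu xH = 0$, and so $xH = 0$ as $X$ is elementary. Hence there is an exact sequence
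\[
0 \to K \to \widetilde{X} \to X \to 0, \qquad \widetilde{X} = (L_\alpha \otimes_{C_\alpha} H)(\chi),
\]
with $K_\chi = 0$. The ring $S$ acts on $\widetilde{X}$ through its action on $H$, so $\widetilde{X}$ and $K$ are $\kappa$-linear.

If $x \in K_{\chi - \mu}$, then $A_\mu x \subseteq K_\chi = 0$. So by Lemma \ref{generic} (3), every weight $\chi'$ of $K$ satisfies $\hgt(\chi - \chi') > t$. Moreover, $\widetilde{X}$ is generated over $U(\fg)$ by the $B$-stable $\kappa$-subspace $V\widetilde{X}_\chi$. So Lemma \ref{linkage} (1) shows that $\Prim(K)$ is finite and that $\chi \rightsquigarrow \chi'$ for every $\chi' \in \Prim(K)$. By Lemma \ref{filtration} and the induction hypothesis, $K \in \cX$. By Lemma \ref{standardinX}, $\widetilde{X} \in \cX$. Therefore $X \in \cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hcthm}]
By Proposition \ref{reducetoO}, it is enough to show that $\cX = \cO_\Lambda$. Suppose not, and choose an ideal $J \subseteq S$ which is maximal among those that kill some object $X \notin \cX$. If $ab \in J$ with $a,b \notin J$, then $aX$ and $X/aX$ are killed by strictly larger ideals, which would give $X \in \cX$. So $J$ is prime. Let $\kappa$ be its residue field. The kernel and cokernel of $X \to X \otimes_S \kappa$ are filtered unions of subobjects killed by ideals strictly containing $J$, and so they lie in $\cX$. By Proposition \ref{linearinX}, $X \otimes_S \kappa \in \cX$. Hence $X \in \cX$, which is a contradiction.
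\end{proof}

\section{Almost Commutative Algebras} \label{acsec}

In this section we remove the assumption that the Lie algebra is reductive. Our reductions follow the pattern of the classical induction used to study ideals in enveloping algebras \cite[Chapters 4 and 10]{Dix96}. They enlarge the ring of coefficients, so we allow this in the definition.

\begin{defn} \label{acdefn}
An algebra $A$ is almost commutative of rank at most $d$ if it is generated by a finitely generated commutative subalgebra $R$ and elements $x_1,\dots,x_d$ such that
\[
[x_i,R] \subseteq R, \qquad [x_i,x_j] \in L := R + Rx_1 + \dots + Rx_d
\]
for all $i$ and $j$. It is almost commutative if this holds for some $d$.
\end{defn}

\begin{remark} \label{acdifferential}
The case $R = k$ gives exactly the quotients of enveloping algebras of finite-dimensional Lie algebras, which is the meaning of the term in \cite[Section 8.4]{MR01}. In general $L$ is a Lie subalgebra of $A$. The filtration $R \subseteq L \subseteq L^2 \subseteq \cdots$ has a finitely generated commutative associated graded algebra, so $A$ is differential of finite type. For $f \in R$ the derivation $\ad f$ is locally nilpotent. So the powers of $f$ form an Ore set, and the localisation of an $A$-module $X$ is $X_f = R_f \otimes_R X$.
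\end{remark}

\begin{theorem} \label{acthm}
Every almost commutative algebra has a universal generator.
\end{theorem}

We argue by contradiction. Take $d$ minimal such that the theorem fails for an algebra of rank at most $d$. Quotients of this algebra also have rank at most $d$. As it is Noetherian, we may assume that we are in the following situation.

\begin{notation} \label{minimal}
The algebra $A$, with $R$, $x_1,\dots,x_d$ and $L$ as in Definition \ref{acdefn}, has no universal generator. All proper quotients of $A$ have universal generators, as do all almost commutative algebras of rank less than $d$.
\end{notation}

By Lemma \ref{devissage} (1), $A$ is prime. If $J \subseteq R$ is an ideal with $[L,J] \subseteq J$, then $JA = AJ$ is an ideal of $A$. In characteristic zero the minimal primes of $R$ are stable under all derivations \cite[Section 3.3]{Dix96}, and some product of them is zero. So one of them is zero and $R$ is a domain. Let $K = \Frac(R)$.

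\begin{lemma} \label{central}
In the situation of Notation \ref{minimal}, $R$ is central in $A$.
\end{lemma}

\begin{proof}
Suppose not. Then the derivations $\ad x_i$ of $K$ span a $K$-vector space of dimension $s \geq 1$. Let $J \subseteq R$ be the non-zero ideal generated by the determinants
\[
\det([z_i,y_j])_{1 \leq i,j \leq s}, \qquad z_i \in L, \ y_j \in R.
\]
For $z \in L$ we have $[z,[z_i,y_j]] = [[z,z_i],y_j] + [z_i,[z,y_j]]$. So applying $\ad z$ to such a determinant gives a sum of such determinants, and $[L,J] \subseteq J$. By multilinearity, $J$ is generated by finitely many non-zero determinants $f_1,\dots,f_m$ in which the $z_i$ are among $x_1,\dots,x_d$.

For an $A \otimes \Lambda$-module $X$, consider the extended \v{C}ech complex
\[
X \to \bigoplus_i X_{f_i} \to \bigoplus_{i<j} X_{f_if_j} \to \dots \to X_{f_1 \cdots f_m}.
\]
This is a complex of $A \otimes \Lambda$-modules, and each element of its cohomology is killed by a power of $JA$. So it lies in $\langle E_0 \rangle_\Lambda$, where $E_0$ is a universal generator for $A/JA$. Each summand of a term other than $X$ is a module over some $A_{f_i} \otimes \Lambda$. We claim that for each $i$ there is a finitely generated $A$-module $E_i$, independent of $\Lambda$, such that $\langle E_i \rangle_\Lambda$ contains every $A_{f_i} \otimes \Lambda$-module. Then $E_0 \oplus \dots \oplus E_m$ is a universal generator for $A$, which is a contradiction.

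Let $f$ be one of the $f_i$. After renumbering, $f = \det([x_i,y_j])_{i,j \leq s}$. Inverting this matrix gives $R_f$-linear combinations $\partial_1,\dots,\partial_s$ of $x_1,\dots,x_s$ with $[\partial_i,y_j] = \delta_{ij}$. For $l > s$, set
\[
x'_l = x_l - \sum_j [x_l,y_j]\partial_j, \qquad L' = R_f + \sum_{l > s} R_f x_l'.
\]
By the definition of $s$, the derivation $\ad x'_l$ of $K$ is a $K$-linear combination of the $\ad \partial_i$. It kills every $y_j$, so it is zero. Since $R_fL = L' + \sum R_f\partial_i$, an element of $R_fL$ lies in $L'$ if and only if it commutes with every $y_j$. By the Jacobi identity, $L'$ therefore contains $[L',L']$, $[\partial_i,L']$ and $[\partial_i,\partial_j]$. So $L'$ generates an almost commutative subalgebra $A' \subseteq A_f$ of rank at most $d-s$, in which $R_f$ is central. Let $E'$ be a universal generator for $A'$.

Let $A^{(i)}$ be generated by $A'$ and $\partial_1,\dots,\partial_i$, so that $A^{(s)} = A_f$. The subalgebra $A^{(i-1)}$ is stable under $\ad \partial_i$, and so $A^{(i)} = \sum_n A^{(i-1)}\partial_i^n$. It also commutes with $y_i$, and applying $\ad y_i$ repeatedly shows that this sum is direct. Hence $A^{(i)}$ is a differential polynomial ring over $A^{(i-1)}$. By Lemma \ref{devissage} (4), $M = A_f \otimes_{A'} E'$ is a universal generator for $A_f$.

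Let $e_1,\dots,e_n$ generate $E'$ and let $E \subseteq M$ be the $A$-submodule generated by the elements $1 \otimes e_j$. As $f$ is central in $A'$, the map $\phi = 1 \otimes f$ is an $A$-linear automorphism of $M$, and $\phi(E) \subseteq E$. Since $A_f = \bigcup_j Af^{-j}$, we see that $M$ is the increasing union of the submodules $\phi^{-j}(E) \simeq E$. The claim now follows from Lemma \ref{transfer}, applied to the $A$-$A_f$-bimodule $A_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acthm}]
We work in the situation of Notation \ref{minimal}. By Lemma \ref{central}, $R$ is central, so the prime ring $A$ embeds in $K \otimes_R A$. Then $\fg = K \otimes_R L$ is a Lie algebra over $K$ which contains $K$, and $\dim_K \fg/K \leq d$. Any $K$-basis of $\fg$ is an $R_f$-basis of $L_f$ for some non-zero $f \in R$. By Lemma \ref{devissage} (2), it is enough to find one non-zero $f$ such that $A_f$ has a universal generator. There are three cases.

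\emph{Case 1: $\fg$ has an Abelian ideal strictly containing $K$.} Choose a basis $1,a_1,\dots,a_s$ of this ideal and extend it to a basis of $\fg$ by $z_1,\dots,z_e$. Then $e < d$. Choose $f$ so that this is an $R_f$-basis of $L_f$. The commutative subalgebra $R_f[a_1,\dots,a_s]$ and the elements $z_i$ show that $A_f$ is almost commutative of rank at most $e$.

\emph{Case 2: there is no such ideal, but $\fg/K$ has a non-zero Abelian ideal $\fm/K$.} The centre of $\fm$ is an Abelian ideal of $\fg$, so it equals $K$. Hence the bracket is a symplectic form on $\fm/K$. Lifts $p_i,q_i \in \fm$ of a symplectic basis generate a Weyl algebra $\mathcal{W}$ over $k$. Since $\mathcal{W}$ is simple with centre $k$, we have $A'\mathcal{W} \simeq A' \otimes \mathcal{W}$ for any subalgebra $A'$ which commutes with it.

Let $\mathfrak{w} \subseteq K \otimes \mathcal{W}$ consist of the elements of degree at most two in the $p_i$ and $q_i$. Then $\fg + \mathfrak{w}$ is a Lie algebra. Let $\fg'$ be the centraliser of $\fm$ in $\fg + \mathfrak{w}$. Every $K$-linear derivation of $\fm$ which kills $K$ is the commutator with an element of $\mathfrak{w}$. Indeed, the quadratic elements give the symplectic Lie algebra of $\fm/K$ and the linear elements give all maps $\fm/K \to K$. It follows that $\fg + \mathfrak{w} = \fg' + \mathfrak{w}$. We also have $\fg' \cap \mathfrak{w} = K$, and so
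\[
\dim_K \fg'/K \leq \dim_K \fg/\fm < d.
\]
Let $1,z_1,\dots,z_e$ be a basis of $\fg'$. Choose $f$ such that its structure constants lie in $R_f$ and the elements $z_j,p_i,q_i$ lie in $A_f$ and generate it over $R_f$. Then $R_f$ and the $z_j$ generate an almost commutative algebra $A'$ of rank less than $d$, and $A_f \simeq A' \otimes \mathcal{W}$. This is an iterated differential polynomial ring over $A'$, so Lemma \ref{devissage} (4) applies.

\emph{Case 3: $\fg/K$ is semisimple or zero.} By Levi's theorem, $\fg = K \oplus \fs$ with $\fs \simeq \fg/K$. There is a finite extension $K'/K$ and a split semisimple Lie algebra $\fs_0$ over $k$, possibly zero, such that $K' \otimes_K \fs \simeq K' \otimes \fs_0$. Choose a $K$-basis of $K'$ containing $1$. For a suitable $f$, its $R_f$-span is a subring $R'$ and
\[
R' \otimes_{R_f} L_f = R' \oplus (R' \otimes \fs_0).
\]
Then $R' \otimes_{R_f} A_f$ is generated by $\fs_0$ and the finitely generated central subalgebra $R'$. So it is a quotient of $U(\fs_0 \oplus k^n)$ for some $n$, and is a Harish-Chandra algebra by Example \ref{hcex}. By Theorem \ref{hcthm} and Lemma \ref{devissage} (3), $A_f$ has a universal generator.

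In each case $A$ has a universal generator, which is a contradiction.
\end{proof}

\section{Smoothness and Strong Generation} \label{smoothsec}

In this section we return to finitely generated modules and prove Theorems \ref{introsmooth} and \ref{introkunneth}.

\begin{theorem} \label{kunneth}
Let $A$ be an almost commutative algebra or a Harish-Chandra algebra. There is a finitely generated $A$-module $E$ such that for every left Noetherian algebra $\Lambda$,
\[
\Db(\fdmod A \otimes \Lambda) = \thick(E \otimes N \mid N \in \fdmod \Lambda).
\]
In particular, $E$ is a classical generator of $\Db(\fdmod A)$.
\end{theorem}

\begin{proof}
By Theorem \ref{hcthm} or Theorem \ref{acthm}, there is a universal generator $E$. So the smallest closed subcategory containing $E \otimes N$ for all $N \in \fdmod \Lambda$ is $\Db(A \otimes \Lambda)$. Now apply Lemma \ref{compactness}.
\end{proof}

Suppose $\Db(\fdmod A)$ has a classical generator. Recall that the category is smooth over $k$ if the DG-endomorphism algebra of a projective resolution of this generator is perfect as a bimodule over itself. This does not depend on the generator \cite[Remark 2.4]{ELS20}.

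Recall also that a dualising complex over a two-sided Noetherian algebra $A$ is a bounded complex of bimodules $D$ with the following properties on both sides: it has finite injective dimension, its cohomology is finitely generated and the natural map $A \to \RHom(D,D)$ is an isomorphism. The functors $\RHom(-,D)$ are then mutually inverse dualities between $\Db(\fdmod A)$ and $\Db(\fdmod A^{op})$. We use the following known results.

\begin{theorem} \label{known}
Let $A$ be a two-sided Noetherian algebra.
\begin{enumerate}
\item \cite[Theorem 8.1]{YZ05} If $A$ is differential of finite type, then it has a dualising complex.
\item \cite[Theorem 2.15]{ELS20} Suppose that $\Db(\fdmod A)$ has a classical generator and that $A$ has a dualising complex which lies in
\[
\thick(M \otimes N \mid M \in \fdmod A, \ N \in \fdmod A^{op}) \subseteq \mathcal{D}(A \otimes A^{op}).
\]
Then $\Db(\fdmod A)$ is smooth over $k$.
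\item \cite[Lemmas 3.5 and 3.6]{Lun10}, \cite[Remark 2.6]{ELS20} If $\Db(\fdmod A)$ is smooth over $k$, then it has a strong generator.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{smooththm}
Let $A$ be an almost commutative algebra or a Harish-Chandra algebra. Then $\Db(\fdmod A)$ is smooth over $k$ and has a strong generator.
\end{theorem}

\begin{proof}
By Remarks \ref{hcdifferential} and \ref{acdifferential}, $A$ is differential of finite type. So it is two-sided Noetherian and has a dualising complex $D$ by Theorem \ref{known} (1). The cohomology of $D$ is finitely generated over $A$, so $D \in \Db(\fdmod A \otimes A^{op})$. The two hypotheses of Theorem \ref{known} (2) now follow from Theorem \ref{kunneth}, with $\Lambda = k$ and $\Lambda = A^{op}$ respectively. The last claim is Theorem \ref{known} (3).
\end{proof}

\begin{remark}
A strong generator remains one in any Verdier quotient. So the singularity category $\Db(\fdmod A)/\thick(A)$ also has finite Rouquier dimension.
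\end{remark}

\section{Application: Global Dimension} \label{gldimsec}

Recall that an algebra is homologically smooth if it is perfect as a bimodule over itself. This implies that its global dimension is finite. The converse fails for Noetherian algebras in general, for instance for a field of infinite transcendence degree over $k$. We now show that it holds for the algebras considered above.

\begin{theorem} \label{gldimthm}
Let $A$ be an almost commutative algebra or a Harish-Chandra algebra. The following are equivalent.
\begin{enumerate}
\item Every finitely generated $A$-module has finite projective dimension.
\item $A$ has finite global dimension.
\item $A$ is homologically smooth.
\item $A \otimes \Lambda$ has finite left global dimension for every left Noetherian algebra $\Lambda$ of finite left global dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (1) holds. Then the strong generator of Theorem \ref{smooththm} is perfect, so $A$ is itself a strong generator. A module built from $A$ using $n$ cones has projective dimension at most $n$ by \cite[Lemma 2.4]{KK05}. This gives (2).

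Suppose (2) holds. As $A$ is two-sided Noetherian, $A^{op}$ also has finite global dimension. So the modules $E \otimes N$ with $N \in \fdmod A^{op}$ are perfect over $A \otimes A^{op}$. By Theorem \ref{kunneth}, so is the diagonal bimodule, which gives (3).

Remark \ref{bimodres} shows that (3) implies (4), since the projective dimension of $A \otimes N$ is at most that of $N$. Taking $\Lambda = k$ shows that (4) implies (1).
\end{proof}

Homological smoothness is a condition on a single bimodule, so it can be spread out.

\begin{cor} \label{modp}
Let $\fg$ be a Lie algebra over $\mathbb{Z}$ which is free of finite rank, and let $A$ be a quotient of $U(\fg)$. If $\mathbb{Q} \otimes_{\mathbb{Z}} A$ has finite global dimension, then there is an $n$ such that $A/pA$ has global dimension at most $n$ for all but finitely many primes $p$.
\end{cor}

\begin{proof}
The $\mathbb{Z}$-torsion of $A$ is a finitely generated ideal. So after inverting an integer, we may assume that $A$ is torsion-free. The ring $A^e = A \otimes_{\mathbb{Z}} A^{op}$ is then Noetherian and torsion-free. By Theorem \ref{gldimthm}, there is an $n \geq 1$ and an exact sequence of finitely generated $A^e$-modules
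\[
0 \to Q \to F_{n-1} \to \dots \to F_0 \to A \to 0
\]
in which the $F_i$ are free and $\mathbb{Q} \otimes_{\mathbb{Z}} Q$ is projective. As $Q$ is finitely presented, it becomes projective after inverting a further integer. All terms are torsion-free, so the sequence stays exact modulo $p$. For the primes $p$ which have not been inverted, we obtain a projective bimodule resolution of $A/pA$ of length $n$.
\end{proof}

We finish with a question which our methods do not reach.

\begin{quest}
Does every differential algebra of finite type have a universal generator?
\end{quest}

By the proof of Theorem \ref{smooththm}, a positive answer would imply that all of these algebras have smooth bounded derived categories. The difficulty arises when the associated graded algebra needs generators of degree at least two, as for quotients of finite $W$-algebras. The inner derivations given by such generators need not integrate to an algebraic group, and so we have no substitute for Proposition \ref{reducetoO}.

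\begin{thebibliography}{DLM24}

\bibitem[Aok21]{Aok21} K. Aoki. Quasiexcellence implies strong generation. \emph{J. Reine Angew. Math.}, 780:133--138, 2021.

\bibitem[BB81]{BB81} A. Beilinson and J. Bernstein. Localisation de $\mathfrak{g}$-modules. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 292:15--18, 1981.

\bibitem[BG80]{BG80} J. Bernstein and S. Gelfand. Tensor products of finite and infinite dimensional representations of semisimple Lie algebras. \emph{Compositio Math.}, 41:245--285, 1980.

\bibitem[Bot57]{Bot57} R. Bott. Homogeneous vector bundles. \emph{Ann. of Math.}, 66:203--248, 1957.

\bibitem[BV03]{BV03} A. Bondal and M. Van den Bergh. Generators and representability of functors in commutative and noncommutative geometry. \emph{Mosc. Math. J.}, 3:1--36, 2003.

\bibitem[Dix96]{Dix96} J. Dixmier. \emph{Enveloping algebras}. Graduate Studies in Mathematics 11. American Mathematical Society, 1996.

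\bibitem[DLM24]{DLM24} T. De Deyn, P. Lank and K. Manali Rahul. Descent and generation for noncommutative coherent algebras over schemes. arXiv:2410.01785, 2024.

\bibitem[ELS20]{ELS20} A. Elagin, V. Lunts and O. Schn\"urer. Smoothness of derived categories of algebras. \emph{Mosc. Math. J.}, 20:277--309, 2020. arXiv:1810.07626.

\bibitem[IT16]{IT16} S. Iyengar and R. Takahashi. Annihilation of cohomology and strong generation of module categories. \emph{Int. Math. Res. Not.}, 2016(2):499--535, 2016.

\bibitem[IT19]{IT19} S. Iyengar and R. Takahashi. Openness of the regular locus and generators for module categories. \emph{Acta Math. Vietnam.}, 44:207--212, 2019.

\bibitem[Jan03]{Jan03} J. C. Jantzen. \emph{Representations of algebraic groups}. Second edition. American Mathematical Society, 2003.

\bibitem[KK05]{KK05} H. Krause and D. Kussin. Rouquier's theorem on representation dimension. In \emph{Trends in representation theory of algebras and related topics}, Contemp. Math. 406, pages 95--103. American Mathematical Society, 2006.

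\bibitem[Lun10]{Lun10} V. Lunts. Categorical resolution of singularities. \emph{J. Algebra}, 323:2977--3003, 2010.

\bibitem[MR01]{MR01} J. C. McConnell and J. C. Robson. \emph{Noncommutative Noetherian rings}. Graduate Studies in Mathematics 30. American Mathematical Society, 2001.

\bibitem[Nee92]{Nee92} A. Neeman. The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 25:547--566, 1992.

\bibitem[Nee21]{Nee21} A. Neeman. Strong generators in $\mathbf{D}^{\mathrm{perf}}(X)$ and $\mathbf{D}^b_{\mathrm{coh}}(X)$. \emph{Ann. of Math.}, 193:689--732, 2021.

\bibitem[Orl09]{Orl09} D. Orlov. Remarks on generators and dimensions of triangulated categories. \emph{Mosc. Math. J.}, 9(1), 2009.

\bibitem[Rou08]{Rou08} R. Rouquier. Dimensions of triangulated categories. \emph{J. K-Theory}, 1:193--256, 2008.

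\bibitem[Sta82]{Sta82} J. T. Stafford. Homological properties of the enveloping algebra $U(\mathrm{Sl}_2)$. \emph{Math. Proc. Cambridge Philos. Soc.}, 91:29--37, 1982.

\bibitem[YZ05]{YZ05} A. Yekutieli and J. J. Zhang. Dualizing complexes and perverse modules over differential algebras. \emph{Compos. Math.}, 141:620--654, 2005.

\end{thebibliography}

\end{document}
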